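# Extreme points, Szegő factorization and Clark measures in the free Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle three open problems on the Fock space in $d\ge2$ variables. We characterize the extreme points of the free Schur class and show that they need not be column extreme, answering a question of Jury and Martin. We show that an outer multiplier $a$ forces every Toeplitz operator $T\ge a^*a$ to be factorable only when $a$ is invertible, answering a question of Popescu. We show that the classical equivalence between inner functions and singular Clark measures fails, and we prove an almost-everywhere substitute. The method also identifies the self-adjoint free semigroup algebras on separable spaces: they are exactly the properly infinite injective von Neumann algebras.

## 1. Background and results

Fix $2\le d<\infty$. The Fock space $F$ consists of the formal series $f=\sum_w\hat f(w)w$ in $d$ noncommuting letters with square-summable coefficients. Two of the letters are called $x$ and $y$. We write $\|f\|_2$ for the norm, $f(0)$ for the constant term, and $\mathcal P$ for the polynomials. Inner products are linear in the first variable.

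Let $\mathcal L$ be the algebra of series acting boundedly on $F$ by left multiplication, with operator norm $\|\cdot\|$. Its closed unit ball $\mathcal B$ is the *free Schur class*. A multiplier is *inner* if it is isometric and *outer* if it has dense range. Put $R_gf=fg$ and $\mathcal R=\{g:R_g\text{ is bounded}\}$. The right multiplications $R_1,\dots,R_d$ by the letters form a *row isometry*: $R_i^*R_j=\delta_{ij}I$. A property is *generic* if it holds on a dense $G_\delta$ set.

### Extreme points

Call $b\in\mathcal B$ *column extreme* if no nonzero $a\in\mathcal L$ satisfies $b^*b+a^*a\le I$. Call it *row extreme* if no nonzero $c\in\mathcal L$ satisfies $bb^*+cc^*\le I$. The de Branges–Rovnyak space $\mathcal H(b)$ is the range of $(I-bb^*)^{1/2}$, with the range norm $\|\cdot\|_b$.

Jury and Martin [JM1] proved that $b$ is column extreme if and only if $b\notin\mathcal H(b)$, and that such $b$ are extreme points of $\mathcal B$. They asked whether every extreme point is column extreme; the question is repeated in [JM4]. Hartz [H] proved the commutative analogue using the column–row property, which fails on $F$ [AJP].

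**Theorem A.**

1. For $b\in\mathcal B$ the following are equivalent:
   - (i) $b$ is not an extreme point;
   - (ii) $b$ is neither column extreme nor row extreme;
   - (iii) $b\in\mathcal H(b)$, and $f\mathcal R\subset\mathcal H(b)$ for some $f\ne0$.
2. For every $\rho\ge1$ there is an extreme point $b$ that is not column extreme and satisfies $\sum|\hat b(w)|\rho^{|w|}<\infty$. Moreover, $yb$ is not extreme. Thus no condition on $b^*b$ characterizes extreme points.

### Szegő factorization

A bounded operator $T$ is *Toeplitz* if $R_i^*TR_j=\delta_{ij}T$, and *factorable* if $T=h^*h$ with $h\in\mathcal L$. Popescu [P1] proved that invertible positive Toeplitz operators are factorable. He left open whether a Toeplitz operator with a nonzero factorable minorant is factorable, as it is for $d=1$ by Szegő's theorem; see [JM4, Question 1]. Jury and Martin [JM4] settled the rational case. They also showed that the question is equivalent to the density of $\mathcal P$ in $\mathcal H(b)$ for all $b$ that are not column extreme.

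Let $\mathcal Q$ be the set of Toeplitz operators $0\le Q\le I$, with the weak operator topology.

**Theorem B.** Let $a\in\mathcal L$ be outer. Every Toeplitz operator $T\ge a^*a$ is factorable if and only if $a$ is invertible. If $a$ is not invertible, then for generic $Q\in\mathcal Q$ and every $\varepsilon>0$, the operator $a^*a+\varepsilon Q$ is not factorable, and $a^*a$ is its largest factorable minorant.

Furthermore, there is a non-extreme $b\in\mathcal B$ for which $\mathcal P$ is not dense in $\mathcal H(b)$.

### Clark measures

A *measure* is a positive functional $\mu$ on $\mathcal S=\{R_p+R_q^*:p,q\in\mathcal P\}$. Write $\mu[p]=\mu(R_p^*R_p)$. Right multiplication by the letters induces a row isometry $\Pi^\mu$ on the completion of $\mathcal P$ for this form. The *Clark measure* of $b\in\mathcal B\setminus\{1\}$ is given by
$$\mu_b[p]=\operatorname{Re}\langle(1+b)(1-b)^{-1}p,p\rangle,$$
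where the inverse is a formal series. Up to reversal of words, this is the definition in [JM1]. We call $\mu$:

- *absolutely continuous* if it extends to a weak-$*$ continuous functional on $B(F)$;
- *singular* if it dominates no nonzero absolutely continuous measure;
- *form-singular* if every $p\in\mathcal P$ is a limit in $F$ of polynomials $p_n$ with $\mu[p_n]\to0$;
- *of von Neumann type* if the weakly closed unital algebra generated by $\Pi^\mu$ is self-adjoint.

Inner functions have form-singular Clark measures [JM2]. The converse was known for rational $b$ [JM4, JMS].

**Theorem C.**

1. A generic $b\in(\mathcal B,\|\cdot\|_2)$ is not inner, yet $\mu_b$ is singular, form-singular and of von Neumann type. The same is true of $\mu_{\alpha b}$ for generic $\alpha\in\mathbb T$, while $\mu_{\alpha b}$ is absolutely continuous for almost every $\alpha$.
2. In the norm topology, a generic absolutely continuous measure is the Clark measure of an inner function.
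3. If $\mu_{\alpha b}$ is singular for a set of $\alpha\in\mathbb T$ of positive Lebesgue measure, then $b$ is inner.

### Self-adjoint free semigroup algebras

A *free semigroup algebra* is the weakly closed unital algebra generated by a row isometry. Answering a question from [DKP], Read [R] showed that $B(\ell^2)$ is such an algebra. According to [DDL, §10], it was the only self-adjoint example known.

**Theorem D.** A von Neumann algebra on a nonzero separable Hilbert space is a free semigroup algebra on $d$ generators if and only if it is injective and properly infinite. Up to isomorphism, each such algebra is generated by some $\Pi^{\mu_b}$. In particular, all injective factors of types $\mathrm{II}_\infty$ and $\mathrm{III}$ with separable predual occur.

One phenomenon underlies Theorems A–C. If $g\in H^2(\mathbb D)$ is a unit vector concentrated near $1$, then $g(x)y$ is inner, yet it is almost fixed by left multiplication by $x$. A bounded multiplier of tiny Fock norm can therefore act almost as the identity on a whole copy of $F$.

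## 2. Preliminaries

We use the following standard facts.

**(P1)** Formal series have no zero divisors. Those with nonzero constant term are invertible, and inversion is coefficientwise continuous. The space $(\mathcal B,\|\cdot\|_2)$ is complete. On bounded sets of left or right multipliers, $\|\cdot\|_2$-convergence is strong convergence.

**(P2)** Fejér means for conjugation by the unitaries $w\mapsto\zeta^{|w|}w$ are unital positive maps. They send Toeplitz operators to operators $p+q^*$ with $p,q\in\mathcal P$. The means of any operator converge strongly to it.

**(P3)** A Toeplitz operator has constant diagonal. Hence a positive one vanishes if $\langle T1,1\rangle=0$. In particular, $b\in\mathcal B$ is inner if and only if $\|b\|_2=1$.

**(P4)** An invertible positive Toeplitz operator $T$ equals $h^*h$ with $h$ invertible in $\mathcal L$ [P1]. If $T=\operatorname{Re}p$ with $p\in\mathcal P$, then $h=(h^{-1})^*T1$ is a polynomial, because adjoints of multipliers preserve $\mathcal P$.

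Put $w_N=yx^Ny$. Call a polynomial *$N$-free* if none of its words contains $x^N$.

**Lemma 2.1.** Let $e=p_0w_Np_1\cdots w_Np_k$, where $N\ge1$ and the $p_i$ are $N$-free. Such products with different $k$ are orthogonal. If $k\ge1$ and $p_k=1$, then $e^*e=\|e\|_2^2I$. If $k\ge1$ and $p_0=1$, then $R_e^*R_e=\|e\|_2^2I$.

*Proof.* Each word of $e$ contains $x^N$ exactly $k$ times. If $p_k=1$, each word ends one letter after the last occurrence, so none is a proper prefix of another. Left multiplications by these words therefore have orthogonal ranges. The case $p_0=1$ is symmetric. ∎

For inner $u$ with $u(0)=0$ and $t>0$, put $\psi=\psi_t(u)=(1+t(1-u))^{-1}$. Since $\operatorname{Re}\psi^{-1}\ge I$, we have $\psi^*\psi\le\operatorname{Re}\psi$. Also $1-\psi=t\psi(1-u)$. Consequently
$$\|\psi\|,\ \|1-\psi\|\le1,\qquad \|\psi\|_2^2\le\psi(0)=\frac1{1+t},\qquad \|(1-\psi)f\|_2\le t\|(1-u)f\|_2. \tag{2.1}$$

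## 3. Proof of Theorem A

**(i)⇔(ii).** If $\|b\pm c\|\le1$, averaging gives $b^*b+c^*c\le I$ and $bb^*+cc^*\le I$.

The converse adapts an argument of Jury and Martin recorded in [H]. Suppose $b^*b+a^*a\le I$ and $bb^*+cc^*\le I$ with $a,c\ne0$. For unit vectors $f,g$, put $s=|\langle bf,g\rangle|$. Then
$$|\langle(b\pm\tfrac12ca)f,g\rangle|\le s+\tfrac12\|af\|_2\|c^*g\|_2\le s+\tfrac12(1-s^2)\le1.$$
Since $ca\neq0$, $b$ is not extreme.

**(ii)⇔(iii).** By the theorem of [JM1] quoted above, it suffices to show that $b$ fails to be row extreme exactly when $\mathcal H(b)$ contains some nonzero $f\mathcal R$. If $cc^*\le I-bb^*$, Douglas's lemma gives $cF\subset\mathcal H(b)$.

Conversely, suppose $0\ne f\mathcal R\subset\mathcal H(b)$. The closed graph theorem gives $\|fp\|_b\le C\|R_p\|$. Recall that $\sum_j\|R_j^*g\|_b^2\le\|g\|_b^2$ on $\mathcal H(b)$ [JM1, §5]. Given $p_1,\dots,p_n\in\mathcal P$, choose distinct words $v_i$ of equal length and put $p=\sum p_iv_i$. Since $R_{v_i}^*(fp)=fp_i$,
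$$\sum\|fp_i\|_b^2\le\|fp\|_b^2\le C^2\Big\|\sum R_{p_i}^*R_{p_i}\Big\|.$$
The functions $\mu\mapsto\sum(C^2\mu[p_i]-\|fp_i\|_b^2)$ thus form a convex cone of continuous affine functions on the state space of $\mathcal S$, each with nonnegative maximum. By the minimax theorem, as in Pietsch factorization, a single state $\mu$ satisfies $\|fp\|_b^2\le C^2\mu[p]$ for all $p$.

Hence $p\mapsto fp$ extends to a map $J\neq0$, of norm at most $C$, from the space of $\Pi^\mu$ into $\mathcal H(b)$. As a map into $F$ it satisfies $J\Pi_j^\mu=R_jJ$. Apply the Wold decomposition to $\Pi^\mu$. The map $J$ sends the surjective part into $\bigcap_n\bigoplus_{|w|=n}R_wF=\{0\}$. So $c=J\eta\ne0$ for some unit wandering vector $\eta$, and $\|cp\|_b\le C\|p\|_2$ for $p\in\mathcal P$. Thus $c\in\mathcal L$, and Douglas's lemma gives $cc^*\le C^2(I-bb^*)$.

**Part 2.** Let $\mathcal W\subset\mathcal L$ be the Banach algebra with norm $|f|=\sum|\hat f(w)|\rho^{|w|}$. Enumerate all words as $v_0=1,v_1,\dots$, and set
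$$G=\sum_{n\ge0}\varepsilon_nv_nw_n,\qquad A=\delta(1-x),\qquad E=G^*G+A^*A-I.$$
Here $\varepsilon_0=1$, and $\delta,\varepsilon_1,\varepsilon_2,\dots$ are positive.

If $T=f+f^*$ with $f\in\mathcal W$ and $f(0)$ real, write $T_+=f$. Checking on monomials gives $|(f^*g+g^*f)_+|\le|f||g|$. Since $w_0^*w_0=I$, we can choose the constants so small that $|E_+|\le1/4$. Then $k\mapsto E_+-(k^*k)_+$ is a strict contraction of the ball $|k|\le1/2$ into itself. Its fixed point gives an invertible $h=1+k\in\mathcal W$ with $h^*h=I+E$.

Put $b=Gh^{-1}$ and $a=Ah^{-1}$. Then $b\in\mathcal W$ and $b^*b+a^*a=I$, so $b$ is not column extreme.

Suppose $c\in\mathcal L$ and $cc^*\le I-bb^*$. Then $b^*cc^*b\le b^*b-(b^*b)^2\le a^*a$, so
$$\|c^*Gg\|_2\le\delta\|(1-x)g\|_2\qquad(g\in F).$$
Take $g=m^{-1/2}\sum_{j<m}x^j$. Reading a word $vw_nx^j$ from the right determines $j$, $n$ and $v$. Hence $\langle cw_ng,Gg\rangle=\varepsilon_n\hat c(v_n)$, and
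$$\varepsilon_n|\hat c(v_n)|\le\delta\sqrt{2/m}.$$
Letting $m\to\infty$ gives $c=0$. So $b$ is row extreme, and hence extreme.

Finally, $(yb)^*(yb)+a^*a=I$ and $(yb)(yb)^*+xx^*\le I$. So $yb$ is not extreme. ∎

## 4. Proof of Theorem B

The invertible case is (P4). Assume $a$ is outer and not invertible. Then $a$ is not bounded below.

**Lemma 4.1.** For $c\in\mathcal P$ and $\eta>0$ there are an inner polynomial $\theta$ and $\psi\in\mathcal L$ such that
$$\|\psi\|,\ \|1-\psi\|\le1,\qquad \|\psi\|_2,\ \|(1-\psi)\theta\|,\ \|a\theta c\|_2\le\eta.$$

*Proof.* Choose $f\in\mathcal P$ with $\|f\|_2=1$ and $\|af\|_2\|c\|_2\le\eta$. Take $N>\deg f,\deg c$, and put $u=fw_N$ and $v=y^{N+1}$. By Lemma 2.1, $u$ is inner. Each word of $u$ has an $x$ among its first $N+1$ letters, so $u^*v=0$. The isometries $u^kv$ therefore have orthogonal ranges. For $\zeta\in\mathbb T$, the polynomial
$$\theta_\zeta=n^{-1/2}\sum_{k=1}^n(\zeta u)^kv$$
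is inner, and $\|(1-\zeta u)\theta_\zeta\|=\sqrt{2/n}$.

We have $au^kvc=R_e(af)$ with $e=w_Nu^{k-1}vc$. Lemma 2.1 gives $\|au^kvc\|_2=\|af\|_2\|c\|_2\le\eta$. Averaging $\|a\theta_\zeta c\|_2^2$ over $\mathbb T$ yields a $\zeta$ with $\|a\theta_\zeta c\|_2\le\eta$. Take $\theta=\theta_\zeta$ and $\psi=\psi_t(\zeta u)$. By (2.1), it suffices to choose first $t$ and then $n$ large. ∎

**A generic condition.** The space $\mathcal Q$ is compact and metrizable. For $\delta>0$ the set
$$U_\delta=\{Q:\|af\|_2+\|Q^{1/2}(1-f)\|_2<\delta\text{ for some }f\in\mathcal P\}$$
is open. We show that it is dense. By (P2) and (P4), it suffices to approximate $c^*c$, where $c\in\mathcal P$ and $\gamma=1-\|c\|>0$. With $\theta,\psi$ from the lemma, put
$$c'=\theta c(1-\psi)+\gamma\psi,\qquad f=\theta c/\gamma.$$
Then $\|c'\|\le1$. The identities $c'-\theta c=(\gamma-\theta c)\psi$ and $c'-\gamma=(\theta c-\gamma)(1-\psi)$ give
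$$\|c'-\theta c\|_2\le\eta,\qquad\|c'f-\theta c\|_2\le\eta/\gamma.$$
Also $\|af\|_2\le\eta/\gamma$. So $c'^*c'\in U_\delta$ for small $\eta$. As $\eta\to0$, we have $c'-\theta c\to0$ strongly, and hence $c'^*c'\to c^*c$ weakly. This proves density.

By Baire's theorem, a generic $Q$ is nonzero and admits polynomials $f_n$ with
$$af_n\to0,\qquad Q^{1/2}(1-f_n)\to0. \tag{4.1}$$
Since $a(0)\ne0$, it follows that $f_n\to0$ coefficientwise.

**Non-factorability.** Let $T=a^*a+\varepsilon Q$, and suppose $g^*g\le T$ with $g\in\mathcal L$. We have $\|Q^{1/2}(fw)\|_2=\|Q^{1/2}f\|_2$ for every word $w$. So Fatou's lemma and (4.1) give, for $p\in\mathcal P$,
$$\|gp\|_2^2\le\liminf\|g(1-f_n)p\|_2^2\le\liminf\|T^{1/2}((1-f_n)p)\|_2^2=\|ap\|_2^2.$$
Thus $g^*g\le a^*a\ne T$, as claimed.

**Polynomials need not be dense.** Take $a=(1-x)/4$ and $\varepsilon=1/2$. Write $I-T=h^*h$ by (P4), and put $b=yh$. Then $b^*b+a^*a\le I$ and $bb^*+xx^*\le I$, so $b$ is not extreme. The space $\mathcal H(b)$ contains $1=(I-bb^*)1$ and is invariant under the $R_j$ [JM1, §6], so it contains $\mathcal P$.

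Put $g_n=(I-bb^*)bf_n=bTf_n$. Since $b^*(I-bb^*)b\le T$,
$$\|g_n-g_m\|_b\le\|T^{1/2}(f_n-f_m)\|_2\to0.$$
By (4.1), the limit is $g=\frac12bQ1$, which is nonzero by (P1) and (P3). For every $p\in\mathcal P$, however,
$$\langle p,g\rangle_b=\lim\langle p,bf_n\rangle=0.\qquad∎$$

## 5. Measures and strong singularity

A formal series $H$ is *Herglotz* if $\operatorname{Re}\langle Hp,p\rangle\ge0$ for all $p\in\mathcal P$. Put
$$\nu_H(A)=\tfrac12\big(\langle A1,H\rangle+\overline{\langle A^*1,H\rangle}\big)\qquad(A\in\mathcal S), \tag{5.1}$$
so that $\nu_H[p]=\operatorname{Re}\langle Hp,p\rangle$. By the mirror image of (P4), a functional $\mu$ on $\mathcal S$ is positive exactly when $\mu[p]\ge0$ for all $p$. Thus the measures are the $\nu_H$ with $H$ Herglotz, and $H$ is unique up to an imaginary constant.

The Cayley transform $b=1-2(1+H)^{-1}$ is a bijection from Herglotz series onto $\mathcal B\setminus\{1\}$, and $\mu_b=\nu_H$ [P2, JM1]. In particular, $\|(1+H)^{-1}\|\le1$.

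Let $\mathcal P_+$ be the set of polynomials whose real part is a positive invertible operator. Fejér summation gives three facts:

- The Cayley transforms of $\mathcal P_+$ are dense in $(\mathcal B,\|\cdot\|_2)$. (First replace $b$ by $rb$ with $r<1$.)
- The measures $\nu_H$ with $H\in\mathcal P_+$ are pointwise dense among all measures, and norm dense among the absolutely continuous ones.
- The unit ball of $\mathcal S$ is weak-$*$ dense in that of its weak-$*$ closure. Hence the absolutely continuous measures form a norm-closed set.

The algebra $\mathcal E=C^*(R_1,\dots,R_d)$ is universal for row isometries. So a row isometry $V$ determines a normal representation $\pi_V$ of $\mathcal E^{**}$ with $\pi_V(R_j)=V_j$. For a vector $\xi$, let $\omega_{V,\xi}(A)=\langle\pi_V(A)\xi,\xi\rangle$ on $\mathcal S$. Define
$$\Delta(\mu)=\inf\{\|u\|_2^2+\mu[1-u]:u\in\mathcal P,\ \|R_u\|\le1\}.$$
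This function is upper semicontinuous for pointwise convergence, and
$$\Delta(\mu+\nu)\le\Delta(\mu)+4\nu(I). \tag{5.2}$$

The projection in the next lemma is the structure projection of [DKP, DLP].

**Lemma 5.1.** Let $\mathfrak A$ be the weak-$*$ closure of $\{R_p:p\in\mathcal P\}$ in $\mathcal E^{**}$. There is a projection $P\le\sum R_jR_j^*$ with $\mathcal E^{**}P\subset\mathfrak A$ such that, for all $V$ and $\xi$,
$$\pi_V(P)\xi=\xi\iff\Delta(\omega_{V,\xi})=0.$$

*Proof.* Let $\mathfrak J=\{Z\in\mathfrak A:\pi_R(Z)=0\}$. If $R_{p_\lambda}\to Z\in\mathfrak J$, then $p_\lambda(0)\to0$, so we may assume $p_\lambda(0)=0$. It follows that $R_j^*Z\in\mathfrak J$ and $Z=\sum R_jR_j^*Z$. Also $R_jZ\in\mathfrak J$. Thus $\mathfrak J$ is a weak-$*$ closed left ideal, so $\mathfrak J=\mathcal E^{**}P$ for a projection $P\le\sum R_jR_j^*$.

If $\Delta(\omega_{V,\xi})=0$, a minimizing sequence $R_{u_n}$ clusters at a contraction $Z\in\mathfrak J$ with $\pi_V(Z)\xi=\xi$. Since $Z=ZP$, this forces $\pi_V(P)\xi=\xi$.

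Conversely, Goldstine's theorem gives contractions $R_{u_\lambda}\to P$. If $\pi_V(P)\xi=\xi$, then $(u_\lambda,\pi_V(R_{u_\lambda})\xi)\to(0,\xi)$ weakly. Suitable convex combinations converge in norm. ∎

Call $V$ *strongly singular* if $\pi_V(P)=I$. In that case $V$ is a *Cuntz tuple*, meaning $\sum V_jV_j^*=I$. Also $\pi_V(\mathfrak A)=\pi_V(\mathcal E^{**})$. So the weak-$*$ closed algebra generated by $V$ is the von Neumann algebra $W^*(V)$, and hence so is the weakly closed one.

For a word $v$, let $\mu^v(A)=\mu(R_v^*AR_v)$, so that $\mu^v[p]=\mu[vp]$. By the lemma, $\Pi^\mu$ is strongly singular exactly when
$$\Delta(\mu^v)=0\quad\text{for every word }v. \tag{5.3}$$
A measure satisfying (5.3) is therefore of von Neumann type. It is also singular in both senses. Indeed, let $(u_n)$ be minimizing for $\Delta(\mu)$. Then $(1-u_n)p\to p$ and $\mu[(1-u_n)p]\to0$, so $\mu$ is form-singular. If $\nu\le\mu$ is absolutely continuous, then $\nu(R_{u_n})\to0$, while $\nu(I-R_{u_n})\to0$ by Cauchy–Schwarz. So $\nu=0$.

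**Lemma 5.2.** For every measure $\mu$ and word $v$, there are measures $\mu_N\to\mu$ pointwise with $\Delta(\mu_N^v)\to0$.

*Proof.* By density, (P4) and scaling, we may assume $\mu=\omega_{R,h}$ with $h\in\mathcal P$ and $\|h\|_2=1$. For $N>\deg h+|v|$, put
$$h_N=N^{-1/2}\sum_{k<N}(hvw_N)^kh,\qquad\mu_N=\omega_{R,h_N},\qquad\phi=w_Nhv.$$
By Lemma 2.1, $hvw_N$ is inner, and $\langle h_Nw,h_N\rangle=\langle hw,h\rangle$ whenever $\deg h+|w|<N$. Hence $\mu_N\to\mu$.

By the same lemma, $R_\phi$ is an isometry, and each of the sequences $(\phi^k)$ and $(hv\phi^k)$ is orthonormal. Moreover $h_Nv=N^{-1/2}\sum_{k<N}hv\phi^k$. Taking $u=m^{-1}\sum_{j=1}^m\phi^j$ gives $\Delta(\mu_N^v)\le1/m+2m/N$. Choose $m=\lceil\sqrt N\rceil$. ∎

By Baire's theorem, a generic state of $\mathcal S$ satisfies (5.3). In particular, strongly singular tuples exist on $\ell^2$.

## 6. Proof of Theorem C

### A family of perturbations

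Fix $H\in\mathcal P_+$. Write $\operatorname{Re}H=h^*h$ as in (P4), and fix $k>\deg h$. Below, $C$ denotes constants depending only on these choices. For $0<\rho<1$, put
$$s=\sqrt{1-\rho^2},\qquad g=s(1-\rho x)^{-1},\qquad\theta=gy^k,\qquad\kappa=h^*\theta.$$
The multiplier $\theta$ is inner. Since $\theta=\rho x\theta+sy^k$, we have $\|(1-x)\theta\|\le2s$.

Let $v$ be a word of length less than $k$. The operator $v^*\theta$ equals $\rho^j\theta$ if $v=x^j$, equals $s\rho^jy^{k-i}$ if $v=x^jy^i$ with $i\ge1$, and vanishes otherwise. Therefore
$$\kappa=\lambda\theta+sq,\qquad\text{where }\lambda\in\mathbb C,\ q\in\mathcal P,\ q(0)=0,\ |\lambda|,\|q\|\le C. \tag{6.1}$$
In particular $\kappa\in\mathcal L$. Since $\|\kappa z\|_2\ge\|z\|_2/\|h^{-1}\|$, it follows that
$$\|(1-x)f\|_2\le Cs\|f\|_2\qquad(f\in\kappa F). \tag{6.2}$$
For $1/2\le r\le1$, define the formal series
$$H_r=H+2r\kappa(1-r\theta)^{-1}h.$$
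Then $H_r(0)=H(0)$, and $H_r\in\mathcal L$ for $r<1$.

**Lemma 6.1.** The series $H_r$ is Herglotz, and its Cayley transform $b_r$ satisfies $1-\|b_r\|_2^2\le C(1-r^2)$. In particular, $b_1$ is inner.

*Proof.* If $u$ and $z=(1-r\theta)^{-1}hu$ lie in $F$, then $z=hu+r\theta z$, and so
$$\operatorname{Re}\langle H_ru,u\rangle=\|hu\|_2^2+2r\operatorname{Re}\langle\theta z,hu\rangle=(1-r^2)\|z\|_2^2.$$
Thus $H_r$ is Herglotz for $r<1$, and for $r=1$ by a coefficientwise limit.

Now take $u=(1+H_r)^{-1}$. Then $2r\kappa z=1-(1+H)u$, so $\|z\|_2\le C$ for $r<1$. By Fatou's lemma the same holds for $r=1$. Finally,
$$1-\|b_r\|_2^2=4\operatorname{Re}\langle1-u,u\rangle=4\operatorname{Re}\langle H_ru,u\rangle=4(1-r^2)\|z\|_2^2.\qquad∎$$

### Proof of part 2

For a measure $\mu$, let $b^\mu$ be the Cayley transform of its Herglotz series with real constant term. The function $\mu\mapsto\|b^\mu\|_2$ is lower semicontinuous. By Baire's theorem and (P3), it suffices to show that each set $\{\mu:\|b^\mu\|_2>1-\delta\}$ is norm dense among the absolutely continuous measures.

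Take $H\in\mathcal P_+$ with $H(0)$ real. By Lemma 6.1, we can fix $r<1$ so that the absolutely continuous measure $\nu_{H_r}$ lies in this set for every $\rho$. Write $H_r-H=\kappa e$, where $\|e\|_2\le C/(1-r)$. We claim that
$$\langle A1,\theta e\rangle=s\langle Ag,\theta e\rangle\qquad(A\in\mathcal S).$$
For $A=R_w^*$ both sides vanish, because every word of $\theta e$ contains $y$. For $A=R_w$, write $w=x^jv$ with $v$ not beginning in $x$. Since $\langle x^jg,g\rangle=\rho^j$, both sides equal $s\rho^j\langle v,y^ke\rangle$. This proves the claim.

By (5.1) and (6.1), $\|\nu_{H_r}-\nu_H\|\le Cs/(1-r)$, which tends to $0$ as $\rho\to1$. ∎

### Singular Clark measures are generic

The next lemma says that every Schur function can be approximated by adding a measure of tiny mass to the Clark measure of an inner function.

**Lemma 6.2.** Given $H\in\mathcal P_+$ and $\varepsilon>0$, there are $\rho\in(0,1)$ and $\Gamma\in\mathcal L$ with $\operatorname{Re}\Gamma\ge0$ and $0\le\Gamma(0)<\varepsilon$ such that
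$$\|(1+H_1+\Gamma)^{-1}-(1+H)^{-1}\|_2<\varepsilon.$$

*Proof.* Let $\Gamma=M\psi$, where $M>0$ and $\psi=\psi_t(x)$. For $r<1$, consider the contraction $J=(1+H+\Gamma)^{-1}$ and the vectors
$$u=(1+H)^{-1},\qquad u'=(1+H_r+\Gamma)^{-1}.$$
We have $M\|\psi u'\|_2^2\le\operatorname{Re}\langle\Gamma u',u'\rangle\le\operatorname{Re}\langle1,u'\rangle\le1$. So the vector
$$f=(H_r-H)u'=1-(1+H+\Gamma)u'$$
lies in $\kappa F$ and satisfies $\|f\|_2\le C+\sqrt M$. Moreover,
$$u'-u=-J\Gamma u-J\psi f-J(1-\psi)f,\qquad\|J\psi\|=M^{-1}\|I-J(1+H)\|\le C/M.$$
Using (2.1) and (6.2), we obtain
$$\|u'-u\|_2\le M\|\psi u\|_2+C(M^{-1}+ts)(C+\sqrt M).$$
The bound does not depend on $r$, so by Fatou's lemma it holds for $r=1$.

Choose $M$ large. Next choose $t$ large, so that $M\|\psi u\|_2$ and $\Gamma(0)=M/(1+t)$ are small; this is possible because $\psi_t(x)\to0$ strongly. Finally choose $s$ small. ∎

**Proposition 6.3.** For generic $b\in(\mathcal B,\|\cdot\|_2)$, the measure $\mu_b$ satisfies (5.3).

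*Proof.* For a word $v$ and $\delta>0$, the set $U=\{b\ne1:\Delta(\mu_b^v)<\delta\}$ is open. It suffices to show that its closure contains the Cayley transform of each $H\in\mathcal P_+$.

Apply Lemma 6.2 with $\varepsilon<\delta/4$. By Lemma 5.2, there are Herglotz series $G_n\to H_1$ coefficientwise with $\Delta(\nu_{G_n}^v)\to0$. Their Cayley transforms lie in the unit ball of $F$ and converge weakly to the unit vector $b_1$. They therefore converge in norm. So
$$D_n=(1+G_n)^{-1}-(1+H_1)^{-1}\to0\quad\text{strongly}.$$
Put $J_n=(1+G_n+\Gamma)^{-1}$ and $J=(1+H_1+\Gamma)^{-1}$. These are contractions, and the formal identity
$$J_n-J=(1-J_n\Gamma)D_n(1-\Gamma J)$$
shows that $J_n\to J$ strongly. By (5.2), $1-2J_n\in U$ for large $n$. For large $n$, these points lie within $2\varepsilon$ of the Cayley transform of $H$. ∎

### Proof of parts 3 and 1

Suppose $b$ is not inner, and let $D=(I-b^*b)^{1/2}$. The formula $W_jDf=DR_jf$ defines a row isometry on $\overline{DF}$. On $\mathcal S$ we have $\omega_{W,Df}=\omega_{R,f}-\omega_{R,bf}$. Taking norm limits shows that every $\omega_{W,\xi}$ is absolutely continuous.

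As in the Sz.-Nagy–Foias model, consider
$$\Phi(\lambda)=D(1-\lambda b)^{-1}1=\sum_{n\ge0}\lambda^nDb^n1\qquad(|\lambda|<1).$$
By telescoping, $\Phi$ is a vector-valued $H^2$ function of squared norm $1-\lim\|b^n\|_2^2$. By (P3), $\Phi(0)\ne0$. So $\Phi$ has nonzero radial limits $\Phi(\alpha)$, in norm, almost everywhere. For $p\in\mathcal P$ and $f=(1-\lambda b)^{-1}p$,
$$\omega_{W,\Phi(\lambda)}[p]=\|Df\|_2^2\le\|f\|_2^2-\|\lambda bf\|_2^2=\mu_{\lambda b}[p].$$
Taking radial limits gives
$$0\ne\omega_{W,\Phi(\alpha)}\le\mu_{\alpha b}\qquad\text{for almost every }\alpha. \tag{6.3}$$
This proves part 3.

For normalized Lebesgue measure, $\int\mu_{\alpha b}(I)\,d\alpha=1$. If $\|b^n\|_2\to0$, then also $\int\|\Phi(\alpha)\|^2d\alpha=1$. In that case the two measures in (6.3) agree almost everywhere, so $\mu_{\alpha b}$ is absolutely continuous for almost every $\alpha$.

The condition $\inf_n\|b^n\|_2=0$ defines a $G_\delta$ subset of $\mathcal B$. It contains all strict contractions and no inner function. Intersect it with the rotations, by all roots of unity, of the generic set from Proposition 6.3. For $b$ in this intersection, the set of $\alpha$ for which $\mu_{\alpha b}$ satisfies (5.3) is a $G_\delta$ containing all roots of unity. This proves part 1. ∎

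### Two consequences

*The Kato–Rosenblum theorem fails for row isometries.* The tuples $\Pi^{\mu_{\alpha b}}$ can be realized on $\mathcal H(b)$ as rank-one perturbations of one another [JM1, §6]. By part 1, such a perturbation can turn a tuple whose vector states are all absolutely continuous into one of von Neumann type.

*The two notions of singularity differ.* Let $b\ne1$ be inner. For $q\in\mathcal P$ we have $\mu_b[(1-b^*)q]=\|q\|_2^2-\|b^*q\|_2^2$. As $q\to bf$, this tends to $0$, while $(1-b^*)q\to(b-1)f$. Since $1-b$ has dense range, $\mu_b$ is form-singular, as shown in [JM2]. Part 2 therefore produces nonzero weak-$*$ continuous measures whose forms are singular, and so not closable. This contradicts the equivalence of the two notions of absolute continuity asserted in [JM3, Theorem 8.4]. No proof here uses that assertion.

## 7. Proof of Theorem D

The conditions are necessary: $W^*(V)$ is injective because $\mathcal E$ is nuclear, and it is properly infinite because $d\ge2$.

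Conversely, let $\mathfrak M$ be injective and properly infinite on a separable Hilbert space. We use two known results.

- By Connes [C] and Elliott–Woods [EW], $\mathfrak M$ is generated by an increasing sequence of unital full matrix algebras. Since $\mathfrak M\cong\mathfrak M\bar\otimes B(\ell^2)$, it is also generated by an increasing sequence of unital subfactors $\mathfrak M_n\cong B(\ell^2)$.
- By the simplicity of the Cuntz algebra [Cu] and Voiculescu's theorem [V], the unitary orbit of any Cuntz tuple on $\ell^2$ is norm dense among all Cuntz tuples on $\ell^2$.

Let $X$ be the set of Cuntz tuples in $\mathfrak M$. It is a Polish space in the strong-$*$ topology. Let $X_n$ consist of the tuples in $\mathfrak M_n$, and fix $V^0\in X_1$. Every $V\in X$ equals $(UV_j^0)_j$ for the unitary $U=\sum V_jV_j^{0*}\in\mathfrak M$. By Kaplansky's density theorem, $U$ is a strong-$*$ limit of unitaries in $\bigcup\mathfrak M_n$. Hence the increasing union $\bigcup X_n$ is dense in $X$.

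**A generic tuple is strongly singular.** Strong singularity is preserved by normal $*$-isomorphisms, and Section 5 provides a strongly singular tuple on $\ell^2$. Such tuples are therefore dense in each $X_n$, and hence in $X$. They form a $G_\delta$, since they are defined by the conditions $\Delta(\omega_{V,\xi})=0$ for $\xi$ in an orthonormal basis.

**A generic tuple satisfies $W^*(V)=\mathfrak M$.** Choose countably many contractions in $\bigcup\mathfrak M_n$ that generate $\mathfrak M$. Let $A$ be one of them. Let $O$ belong to a countable base of strongly open neighborhoods of $A$ in the unit ball. The set
$$\{V\in X:\pi_V(E)\in O\text{ for some }E\in\mathcal E\text{ with }\|E\|\le1\}$$
is open. By Kaplansky's theorem, it contains every $V$ with $W^*(V)=\mathfrak M_n\ni A$. These tuples are dense in $X_n$, because irreducible Cuntz tuples exist on $\ell^2$. So the set is dense in $X$. Intersecting over all $A$ and $O$ proves the claim.

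By Baire's theorem, some $V$ has both properties. Its weak-$*$ closed and weakly closed algebras both equal $\mathfrak M$.

Finally, let $\omega$ be a faithful normal state on $\mathfrak M$. The measure $\omega\circ\pi_V|_{\mathcal S}$ equals $\mu_b$ for some $b\in\mathcal B$. Polynomials in $V$ are weak-$*$ dense in $\mathfrak M$, so $\Pi^{\mu_b}$ is the image of $V$ in the faithful GNS representation of $\omega$. ∎
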